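\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\I{\mathcal{I}}
\def\Res{\mathcal{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Quadratic NLS without decay]{Sharp well-posedness and ill-posedness for a quadratic Schr\"odinger equation with rough non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the modulation spaces $M^s_{p,q}(\R)$, $1\le p,q\le\infty$, in which the equation
$$iu_t+u_{xx}=u^2$$
is locally well-posed. The condition is $s\ge-1$ if $q\le2$, and $s>-\frac12-\frac1q$ if $q>2$. Norm inflation occurs in all other cases. The case $p=q=2$ of the dichotomy is the $H^{-1}(\R)$ theorem of Bejenaru and Tao. The largest space in the range, $M^{-1}_{\infty,2}$, controls the time of existence in all the others. It contains $H^{-1}(\R)$, the periodic $H^{-1}$ distributions of every period, and all bounded functions. We also show that a uniformly local $H^{-1}$ bound on the free evolution does not control the non-linear evolution.
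\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{nls}
iu_t+u_{xx}=u^2,\qquad u(0)=f,
\end{equation}
for a complex-valued $u$ on $[-T,T]\times\R$, where the distribution $f$ may be both rough and non-decaying. Our conventions are $\hat f(\xi):=\int e^{-ix\xi}f(x)\,dx$, $\br\xi:=1+|\xi|$ and $S(t):=e^{it\partial_{xx}}$.

The theory in $H^s(\R)$ is complete. Kenig, Ponce and Vega \cite{kpv} proved local well-posedness for $s>-3/4$. Bejenaru and Tao \cite{bt} reached $s\ge-1$ and showed that the solution map is discontinuous for $s<-1$. Iwabuchi and Ogawa \cite{io} strengthened the discontinuity to norm inflation; see also \cite{kish}. On the circle, \cite{kpv} gives well-posedness for $s>-1/2$. For the non-linearity $\bar u^2$ this was lowered to $s>-2/3$ by Liu \cite{liu}.

All of these well-posedness results rest on Plancherel's theorem, so they need either square integrability or a fixed period. The usual setting for data with neither property is Feichtinger's scale of modulation spaces \cite{fei}. Fix $\varphi\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\varphi(\xi-n)=1$, let $\Box_n$ be the Fourier multiplier with symbol $\varphi(\xi-n)$, and put
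$$\|f\|_{M^s_{p,q}}:=\big\|\br n^s\|\Box_nf\|_{L^p(\R)}\big\|_{\ell^q_n},\qquad s\in\R,\quad1\le p,q\le\infty .$$
Then $M^s_{2,2}=H^s(\R)$, while $p=\infty$ imposes no decay. The group $S(t)$ is bounded on each of these spaces \cite{bgor}, so local well-posedness is immediate in those which are algebras \cite{bo}. In particular, data in $M^2_{\infty,1}$ have unique local solutions in $C^0_tM^2_{\infty,1}\cap C^1_tM^0_{\infty,1}$, and these depend holomorphically on the data. We call them \emph{classical} solutions. For gauge-invariant non-linearities there are results below the algebra range, with $s\ge0$; see \cite{klaus} and its references, and \cite{chkp} for $|u|u$ with data in $L^2(\R)+H^1(\mathbb T)$.

For \eqref{nls} we settle the whole scale, endpoints included. Call $(s,q)$ \emph{admissible} if
$$q\le2\ \text{ and }\ s\ge-1,\qquad\text{or}\qquad q>2\ \text{ and }\ s>-\tfrac12-\tfrac1q .$$
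For such pairs, the inequalities of Bernstein and H\"older embed $M^s_{p,q}$ in
$$D:=M^{-1}_{\infty,2}.$$

\begin{theorem}[Local well-posedness in $M^{-1}_{\infty,2}$]\label{lwp}
There is an absolute constant $c>0$ with the following property. Let $r\ge1$, $B_r:=\{f:\|f\|_D<r\}$ and $T:=cr^{-4}$. For $f\in B_r\cap M^2_{\infty,1}$ the classical solution of \eqref{nls} exists on $[-T,T]$, and the solution map extends uniquely to a Lipschitz map $f\mapsto u[f]$ from $B_r$ to $C^0([-T,T];D)$.

Moreover, for every $1\le p\le\infty$ and every admissible $(s,q)$, this map sends $B_r\cap M^s_{p,q}$ to $C^0([-T,T];M^s_{p,q})$, and it is Lipschitz on bounded sets in these norms. When $q=\infty$, $C^0$ is to be replaced here by $L^\infty$.
\end{theorem}

Taking $p=q=2$ recovers the well-posedness theorem of \cite{bt}, now with a time of existence depending only on the weaker norm of $D$. As in \cite{bt}, a rough solution is understood as the unique limit of classical ones. Besides $H^{-1}(\R)$, the space $D$ contains $H^{-1}(\R/L\Z)$ for every $L>0$. Thus one may superpose, at the endpoint regularity, a localized datum and several periodic data with unrelated periods. Since $M^0_{\infty,\infty}\subset D$, the theorem also applies to every bounded function and every uniformly locally finite measure. We shall check in Section \ref{ill-sec} that $D$ contains the Besov space $B^s_{p,q}(\R)$ when
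\begin{equation}\label{besov}
s>s_p:=-1+\big|\tfrac12-\tfrac1p\big|,\qquad\text{or}\qquad s=s_p\ \text{ and }\ q\le2 .
\end{equation}
For Besov data the solution is only asserted to lie in $D$, since even $S(t)$ does not preserve $B^s_{p,q}$ when $p\ne2$. Neither the admissible range nor the range \eqref{besov} can be enlarged.

\begin{theorem}[Norm inflation outside $M^{-1}_{\infty,2}$]\label{ill}
Let $1\le p,q\le\infty$. Let $X=M^s_{p,q}$ with $(s,q)$ not admissible, or let $X=B^s_{p,q}$ with \eqref{besov} false. For every $\delta>0$ there are a Schwartz function $f$ and a time $0<t<\delta$ such that the classical solution exists on $[0,t]$ and
$$\|f\|_X<\delta,\qquad\Big|\int u(t,x)e^{-x^2}\,dx\Big|>\delta^{-1}.$$
\end{theorem}

One might still hope that what matters is only that the free evolution be bounded in the uniformly local norm
$$\|f\|_{H^{-1}_{ul}}:=\sup_{x_0}\|e^{-(x-x_0)^2}f\|_{H^{-1}(\R)} .$$
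This is false, because a cubic resonance can create a focusing wave which is absent from the data.

\begin{theorem}[The free evolution does not control the solution]\label{focus}
For all $T,\delta>0$ there is a Schwartz function $f$ with $\sup_{0\le t\le T}\|S(t)f\|_{H^{-1}_{ul}}<\delta$ whose classical solution either does not exist on all of $[0,T]$, or satisfies $\|u(T)\|_{H^{-1}_{ul}}>\delta^{-1}$.
\end{theorem}

The difficulty in Theorem \ref{lwp} is that the norm of $D$ carries no information below the unit scale in $\xi$. At frequency $N$ the modulation $\tau-\xi^2$ of a product is therefore known only up to $O(N)$, and no orthogonality is available on finer scales. We cut spacetime frequency into cells of size $1\times N$, record one $L^\infty_tL^p_x$ norm for each cell, and solve the resulting problem for non-negative arrays on $\Z^2$. There the solution is split into a part on the parabola, an explicit quadratic part, and a remainder. Each contribution to the first part either obeys Schur's test, or is an explicit convolution, or gains half a derivative in $\ell^2$. Half a derivative is exactly what is needed to pass from $\ell^2$ to every $\ell^q$.

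Three ideas come from \cite{bt}: a weight favouring the half-plane $\tau>0$, extra summability near the axis $\xi=0$, and the deduction of ill-posedness from one term of a power series. Separating the quadratic term is in the spirit of normal forms; see \cite{os,thomann} for quadratic Schr\"odinger equations. The reduction of multilinear estimates to counting is standard \cite{bourgain,tao}, and so is the use of focusing chirps against $L^p$ bounds \cite{bs}.

\section{Reduction to bounds on the iterates}\label{red-sec}

Let $\I F(t):=-i\int_0^tS(t-t')F(t')\,dt'$. Define $A_1(f):=S(t)f$ and
$$A_k(f_1,\dots,f_k):=\sum_{l=1}^{k-1}\I\big(A_l(f_1,\dots,f_l)\,A_{k-l}(f_{l+1},\dots,f_k)\big).$$
We abbreviate $A_k(f,\dots,f)$ to $A_k(f)$. The formal solution of \eqref{nls} is
\begin{equation}\label{series}
u[f]=\sum_{k\ge1}A_k(f).
\end{equation}

Fix $p$ and an admissible pair $(s,q)$. For a parameter $0<\eps\le1$, we define norms on functions $g,f$ on $\R$ and on sequences $a$ on $\Z$ by
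\begin{gather*}
\|g\|_E:=\|g\|_\infty+\eps\|g\|_p,\qquad\|a\|_Y:=\|a\|_2+\eps\|\br n^{s+1}a\|_q,\\
\|f\|_{D_\eps}:=\big\|\br n^{-1}\|\Box_nf\|_E\big\|_Y .
\end{gather*}
Implied constants may depend on $s$ and $q$, but \emph{never on $\eps$}. The norm of $E$ is translation invariant and submultiplicative, and
\begin{equation}\label{deps}
\eps^2\|f\|_{M^s_{p,q}}\le\|f\|_{D_\eps}\le\|f\|_D+C\eps\|f\|_{M^s_{p,q}} .
\end{equation}

\begin{proposition}[Bounds on the iterates]\label{iter}
There is $C=C(s,q)$ such that, for all $k\ge1$ and all $f_1,\dots,f_k\in L^p$ with compactly supported Fourier transforms,
$$\sup_{|t|\le1}\|A_k(f_1,\dots,f_k)(t)\|_{D_\eps}\le C^k\prod_{i=1}^k\|f_i\|_{D_\eps}.$$
\end{proposition}

The proof occupies Sections \ref{cell-sec}--\ref{mixed-sec}. We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{lwp}]
The truncations $\sum_{|n|\le J}\Box_nf$ converge to $f$ in $D$. So the case $(s,p,q)=(-1,\infty,2)$ of the proposition extends $A_k$ to a bounded map from $D^k$ to $C^0([-1,1];D)$. The truncation operators are uniformly bounded on $D_\eps$. By Fatou's lemma the proposition therefore holds, with a larger $C$, for all $f_i\in M^s_{p,q}$. If $q<\infty$ the truncations converge in $M^s_{p,q}$, and the iterates are continuous in time with values in that space.

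Consider a bounded subset of $M^s_{p,q}$ on which $\|f\|_D\le c_{s,q}$, where $c_{s,q}$ is small. By \eqref{deps} we can choose $\eps$ so that $\|f\|_{D_\eps}\le2c_{s,q}$ on this set. Then \eqref{series} converges geometrically in $L^\infty([-1,1];M^s_{p,q})$. By multilinearity its sum is a Lipschitz function of $f$.

Next we rescale. For $f_\lambda(x):=\lambda^{-2}f(x/\lambda)$ we have
$$\|\Box_lf_\lambda\|_p\lesssim\lambda^{-2+1/p}\sum_{|n-\lambda l|\le\lambda+1}\|\Box_nf\|_p .$$
Thus dilations are bounded on every $M^s_{p,q}$. If $\lambda\ge1$, the sum has $O(\lambda)$ terms, each with $\br n\lesssim\lambda\br l$, and Cauchy--Schwarz gives $\|f_\lambda\|_D\lesssim\lambda^{-1/2}\|f\|_D$. Also $A_k(f)(t,x)=\lambda^2A_k(f_\lambda)(\lambda^2t,\lambda x)$. Take $\lambda$ to be a large multiple of $r^2$. The conclusions of the previous paragraph then hold on bounded subsets of $B_r\cap M^s_{p,q}$, for $|t|\le c'_{s,q}r^{-4}$.

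Let $c:=\min(c'_{-1,2},c'_{2,1})$. For $f\in B_r\cap M^2_{\infty,1}$ the series converges absolutely in the algebra $C^0([-T,T];M^2_{\infty,1})$. Its sum solves the Duhamel equation, and hence is the classical solution. Such data are dense in $B_r$, so the first assertion follows.

Finally, there is $r'\ge r$ with $u[f](t)\in B_{r'}$ for all $f\in B_r$ and $|t|\le T$. Put $T':=\min(c,c'_{s,q})(r')^{-4}$. We have
$$u[f](t+t')=u\big[u[f](t)\big](t')\qquad\text{for }|t'|\le T',\quad|t|,|t+t'|\le T .$$
Indeed, this holds for classical solutions by uniqueness, and in general by continuity. Finitely many steps of length $T'$ give the second assertion on all of $[-T,T]$.
\end{proof}

\section{The ill-posedness results}\label{ill-sec}

We first verify that \eqref{besov} implies $B^s_{p,q}\subset D$. It suffices to treat $B^{s_p}_{p,2}$. For $p\le2$ this space embeds in $H^{-1}(\R)$. For $p\ge2$, interpolation between $2$ and $\infty$ gives $\big\|\|\Box_ng\|_p\big\|_{\ell^p}\lesssim\|g\|_p$. We apply this to each Littlewood--Paley piece, and then use H\"older's inequality in $n$ and Bernstein's inequality.

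In the rest of this section $\psi(x):=e^{-x^2}$. For Schwartz functions $g,h$ we have
\begin{equation}\label{nf}
2\I\big(S(\cdot)g'\;S(\cdot)h'\big)(t)=S(t)g\;S(t)h-S(t)(gh),
\end{equation}
as one sees by applying $i\partial_t+\partial_{xx}$ to both sides.

\begin{proof}[Proof of Theorem \ref{ill}]
Call $X$ \emph{exceptional} if it is a Besov space with $p>2$. We claim that there is $c_0>0$ such that, for all large $N_0$ and all $\delta'>0$, some real Schwartz function $h$ satisfies
$$\|h\|_2=1,\qquad\hat h=0\text{ on }(-N_0,N_0),\qquad\int h^2\psi\ge c_0,$$
together with $\|h'\|_X\le\delta'$. In the exceptional case the last condition is replaced by $\|S(-t)h'\|_X\le\delta't^{-1/2}$ for $0<t\le1$.

For a modulation space, take $h=\phi(x)\sum_{n>N_0+1}a_n\cos nx$, with $a$ real and finitely supported. Here $\hat\phi\ge0$ is a non-zero even bump function supported in $(-\frac14,\frac14)$. Then $\phi>0$ on $[-\pi,\pi]$, so $\int h^2\psi\sim\|h\|_2^2\sim\|a\|_2^2$. Also $\|h'\|_X\lesssim\|n^{s+1}a_n\|_q$. As $(s,q)$ is not admissible, this can be made arbitrarily small with $\|a\|_2\sim1$.

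For a Besov space, take a finite dyadic sum $h=\sum_{N\ge N_0}a_NN^{1/2}\phi(Nx)$ with $a$ real and $\|a\|_2=1$. Here $\phi$ is real, $\|\phi\|_2=1$, and $\hat\phi\in C_c^\infty(\{1<|\xi|<2\})$. Then $\|h\|_2=1$ and $\|xh\|_2\lesssim1/N_0$, so $\int h^2\psi\ge1/2$. If $p\le2$ we have $\|h'\|_X\lesssim\|N^{s-s_p}a_N\|_q$. If $p>2$, the $L^{p'}\to L^p$ dispersive estimate gives $\|S(-t)h'\|_X\lesssim t^{-1/2}\|N^{s-s_p}a_N\|_q$. As \eqref{besov} fails, this sequence norm can be made arbitrarily small. The claim follows.

Now let $r$ be large, and let $T$ be a small multiple of $r^{-4}$. The function $\Psi:=\sup_{|t|\le1}|S(t)\psi|$ is integrable. Plancherel's theorem in $t$ gives
$$\sup_x\int_\R|S(t)h(x)|^2\,dt\lesssim\int|\hat h(\xi)|^2\frac{d\xi}{|\xi|}\lesssim\frac1{N_0}.$$
So if $N_0T$ is large, there is $t\in[T/2,T]$ with $\int|S(t)h|^2\Psi\le c_0/4$. Since $h$ is real, $|S(-t)h|=|S(t)h|$.

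Put $g:=h'$, or $g:=S(-t)h'$ in the exceptional case. By \eqref{nf}, $2A_2(g)(t)$ equals
$$(S(t)h)^2-S(t)(h^2)\qquad\text{or}\qquad h^2-S(t)\big((S(-t)h)^2\big)$$
respectively. Since $\|S(t)\psi-\psi\|_\infty\lesssim T$, in both cases $|\int A_2(g)(t)\psi|\ge c_0/4$.

We have $\|g\|_D\lesssim\|g\|_{H^{-1}}\lesssim1$. Hence the data $re^{i\vartheta}g$ have classical solutions on $[0,T]$, given by \eqref{series}, and
$$r^2A_2(g)=\frac1{2\pi}\int_0^{2\pi}e^{-2i\vartheta}u[re^{i\vartheta}g]\,d\vartheta .$$
For some $\vartheta$, the datum $f=re^{i\vartheta}g$ therefore satisfies $|\int u[f](t)\psi|\ge c_0r^2/4$. We finish by choosing $r$, then $N_0$, and then $\delta'$.
\end{proof}

The next proof rests on the following observation. For non-zero frequencies, the resonance condition $(\xi_1+\xi_2+\xi_3)^2=\xi_1^2+\xi_2^2+\xi_3^2$ is equivalent to $\sum1/\xi_i=0$. A phase proportional to $1/\xi$ can thus spread out three waves while leaving their resonant product unchanged.

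\begin{proof}[Proof of Theorem \ref{focus}]
Constants in this proof may depend on $T$. Let $\chi_1,\chi_2,\chi_3\ge0$ be bump functions with small supports, positive at $-2,3,6$ respectively. For large $N$ define free solutions $v_i$ by
$$\hat v_i(t,\xi):=\chi_i(\xi/N)e^{-i\Phi_t(\xi)},\qquad\Phi_t(\xi):=(t-T)\xi^2+36TN^3/\xi .$$
We claim that, uniformly for $0\le t\le T$ and unit intervals $J$,
\begin{equation}\label{locl2}
\|v_1(t)\|_{L^2(J)}+\|v_2(t)\|_{L^2(J)}\lesssim1,\qquad\|v_3(t)\|_{L^2(J)}\lesssim N^{1/4}.
\end{equation}
Take $\phi$ with $\hat\phi\in C_c^\infty$ and $|\phi|\ge1$ on $[0,1]$. Near the supports of the $\hat v_i$, the function $\Phi_t''=2(t-T)+72T(N/\xi)^3$ is bounded. One integration by parts then shows that the Fourier transform of $\phi(\cdot-x_0)v_i(t)$ is $O(\br{x_0-\Phi_t'(\xi)}^{-1})$. It is supported within $O(1)$ of the support of $\hat v_i$. On this set $|\Phi_t''|\sim1$ if $i=1,2$, and $|\Phi_t'''|\sim1/N$ if $i=3$. So $\Phi'_t$ lies in a given unit interval on a set of measure $O(1)$ or $O(N^{1/2})$ respectively. Plancherel's theorem gives \eqref{locl2}. As $v_i$ has frequency $O(N)$, we also obtain $\|v_i(t)\|_\infty\lesssim N^{3/4}$.

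Let $h_i:=v_i(0)$ and $f_\zeta:=\sum\zeta_ih_i'$ for $\zeta\in\C^3$. For $\{i,k,l\}=\{1,2,3\}$ the product $h_kh_l$ has frequency $\sim N$. So it equals $g_i'$ for a Schwartz function $g_i$ with $\|g_i\|_2\lesssim N^{-1}N^{3/4}N^{1/2}=N^{1/4}$. By two uses of \eqref{nf}, the coefficient of $\zeta_1\zeta_2\zeta_3$ in $A_3(f_\zeta)(T)$ is
\begin{equation}\label{coef}
2\partial_x\I(v_1v_2v_3)(T)-\sum_i\big(v_i(T)\,S(T)g_i-S(T)(h_ig_i)\big).
\end{equation}
The sum has $L^2$ norm $O(N)$ and frequency close to $7N$, so it is $O(1)$ in $H^{-1}$.

For the first term, write the input frequencies as $Ny_i$. The elementary symmetric functions $e_1,e_2,e_3$ of the $y_i$ are coordinates near $(-2,3,6)$, where they equal $7,0,-36$. In these coordinates the Fourier transform of $\I(v_1v_2v_3)(T)$ at $Ne_1$ is
$$-iN^2\int_0^T\!\!\iint b(e_1,e_2,e_3)\exp\Big(iN^2e_2\Big[2(t-T)-\frac{36T}{e_3}\Big]\Big)\,de_2\,de_3\,dt .$$
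Here $b\ge0$ is a bump function independent of $N$, with $b(7,0,-36)>0$. The bracket vanishes at a time close to $T/2$. Integrating in $e_2$ and then in $t$, we find by Fourier inversion that the expression equals $g(e_1)+O(N^{-10})$, where
$$g(e_1):=-i\pi\int b(e_1,0,e_3)\,de_3\not\equiv0 .$$
Thus \eqref{coef} equals $2N^2\check g'(Nx)$ up to an error $O(1)$ in $H^{-1}$. This function has $H^{-1}$ norm $\sim N^{1/2}$, and its product with $1-\psi=O(x^2)$ is $O(1)$ in $L^2$. So \eqref{coef} has $H^{-1}_{ul}$ norm $\gtrsim N^{1/2}$.

By \eqref{locl2}, $f_\zeta$ meets the smallness condition of the theorem on the polydisc
$$|\zeta_1|,|\zeta_2|\le c_1\delta,\qquad|\zeta_3|\le c_1\delta N^{-1/4},$$
for some small $c_1>0$. Suppose that the theorem fails. Then the classical solution at time $T$ is a holomorphic function of $\zeta$ on this polydisc, bounded by $\delta^{-1}$ in $H^{-1}_{ul}$. Its Taylor series at the origin is $\sum A_k(f_\zeta)(T)$. Cauchy's estimate gives $\delta^3N^{-1/4}N^{1/2}\lesssim\delta^{-1}$, which is false for large $N$.
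\end{proof}

\section{Decomposing the spacetime Fourier transform}\label{cell-sec}

We now reduce Proposition \ref{iter} to a statement about \emph{arrays}, by which we mean non-negative functions on $\Z^2$. Sequences are also non-negative from now on. We give $e^{i(x\xi-t\tau)}$ the frequency $(\tau,\xi)$, so that $i\partial_t+\partial_{xx}$ has symbol $\tau-\xi^2$.

For $z=(n,m)\in\Z^2$ put
$$\br z:=1+|n|+|m|,\qquad\mu(z):=m\br z,\qquad\tau(z):=n^2+\mu(z).$$
Then $|\tau(z)|\le\br z^2\sim1+n^2+|\tau(z)|$. The function $\tau(n,\cdot)$ is increasing, and
\begin{equation}\label{gap}
\br z\le|\tau(n,m\pm1)-\tau(n,m)|\le2\br z .
\end{equation}
For each $n$ we can therefore choose a partition of unity $\sum_m\chi_{n,m}(\tau)=1$, with $\chi_z$ supported within $2\br z$ of $\tau(z)$ and $|\partial^l\chi_z|\lesssim_l\br z^{-l}$. Let $P_z$ have symbol $\chi_z(\tau)\varphi(\xi-n)$. Its kernel is bounded in $L^1(\R^2)$, and its symbol is supported in the cell
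$$\mathcal C_z:=\{|\xi-n|\le1,\ |\tau-\tau(z)|\le2\br z\}.$$
The cells near the parabola are indexed by $\Res:=\{z:|m|\le20\}$. The array
$$\nu(z):=1\quad(z\in\Res),\qquad\nu(z):=\br m^{-1}\br z^{-1}\quad(z\notin\Res)$$
will stand in for the Duhamel operator.

Write $z_i=(n_i,m_i)$ and $\rho:=\max(\br z,\br{z_1},\br{z_2})$. We say that $(z_1,z_2,z)$ \emph{interacts} if
\begin{equation}\label{interact}
|n-n_1-n_2|\le3,\qquad|\tau(z)-\tau(z_1)-\tau(z_2)|\le6\rho .
\end{equation}
This is necessary for $\mathcal C_{z_1}+\mathcal C_{z_2}$ to meet $\mathcal C_z$. If $\rho'$ is the second largest of the three brackets, then \eqref{interact} gives $\rho^2\lesssim\rho+\rho'^2$. So the two largest brackets are comparable. Define
$$U\star U'(z):=\sum_{(z_1,z_2,z)\text{ interacts}}\Big(\frac{\br z}\rho\Big)^3U(z_1)U'(z_2).$$

\begin{proposition}[The space of arrays]\label{space}
There is a homogeneous subadditive functional $\|\cdot\|_W$ on arrays, with values in $[0,\infty]$, which has the following properties.
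\begin{itemize}
\item (Monotonicity) If $U\le U'$ then $\|U\|_W\le\|U'\|_W$.
\item (Energy estimate)
\begin{equation}\label{W-en}
\Big\|\br n^{-1}\sum_mU(n,m)\Big\|_Y\lesssim\|U\|_W .
\end{equation}
\item (Free waves) With $d:=s+11$,
\begin{equation}\label{W-free}
\big\|\br na(n)\big(1_\Res(z)+\br z^{-d}\big)\big\|_W\lesssim\|a\|_Y .
\end{equation}
\item (Bilinear estimate)
\begin{equation}\label{W-bil}
\|\nu\,(U\star U')\|_W\lesssim\|U\|_W\|U'\|_W .
\end{equation}
\end{itemize}
\end{proposition}

In the rest of this section we show that this implies Proposition \ref{iter}. The factor $(\br z/\rho)^3$ will be supplied by the weight
$$\kappa(z):=\frac{\br z^2}{\br z+\tau(z)_+}.$$
Note that $\frac12\le\kappa(z)\le\br z$, and that $\kappa\sim1$ on $\Res$.

\begin{lemma}\label{weight}
If $(z_1,z_2,z)$ interacts, then $\kappa(z)\lesssim\frac{\br z}\rho\kappa(z_1)\kappa(z_2)$.
\end{lemma}

\begin{proof}
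Suppose first that $\br z$ is the smallest bracket, so that $\br{z_1}\sim\br{z_2}\sim\rho$. We may assume $\tau(z_1)\le\tau(z_2)$. Then $2\tau(z_1)\le\tau(z)+6\rho$, whence
$$\br{z_1}+\tau(z_1)_+\lesssim\frac\rho{\br z}\big(\br z+\tau(z)_+\big).$$
This gives $\kappa(z_1)\gtrsim\kappa(z)\rho/\br z$, which suffices.

Otherwise we may assume $\br z\sim\br{z_1}\sim\rho$. If $\tau(z_2)<0$ then $\kappa(z_2)=\br{z_2}$. So in all cases $-\tau(z_2)\le\rho\kappa(z_2)$. Now \eqref{interact} gives $\rho+\tau(z_1)_+\lesssim\kappa(z_2)(\rho+\tau(z)_+)$, which is the claim.
\end{proof}

Call $u:\R\to E$ \emph{regular} if it is smooth, bounded together with all its time derivatives, and has spatial frequency in a fixed compact set. For such $u$ the series $u=\sum P_zu$ converges absolutely in $L^\infty_tE$. We associate to $u$ the array
$$[u](z):=\kappa(z)^3\|P_zu\|_{L^\infty_tE}.$$
Products of regular functions are regular. By Lemma \ref{weight} and $\kappa\ge\frac12$,
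\begin{equation}\label{prod}
[uv]\lesssim[u]\star[v],\qquad\|\Box_nu\|_{L^\infty_tE}\lesssim\sum_m[u](n,m).
\end{equation}
Expanding $\xi^2$ about $n$ shows that $e^{-it\xi^2}$, smoothly cut off to $|\xi-n|\le2$, has a kernel of $L^1$ norm $O(\br t^2)$. Hence
\begin{equation}\label{prop}
\|\Box_nS(t)f\|_E\lesssim\br t^2\|\Box_nf\|_E .
\end{equation}
Fix a smooth function $\eta$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\begin{lemma}\label{cut}
Suppose that $g$ has spacetime frequency in $\{|\tau-\xi^2|\le2\sqrt{1+\xi^2}\}$, and that $\|\Box_ng(t)\|_E\le\br t^3\br na(n)$ for all $n,t$. Then $\|[\eta(t)g]\|_W\lesssim\|a\|_Y$.
\end{lemma}

\begin{proof}
On $\Res$ we clearly have $[\eta g](z)\lesssim\br na(n)$. Let $z\notin\Res$. The frequencies of $\Box_ng$ satisfy $|\tau-n^2|\le5\br z$, while $|\tau-n^2|\ge19\br z$ on $\mathcal C_z$. So in $P_z(\eta g)$ we may replace $\eta$ by its smooth projection to frequencies $|\tau|\ge\br z$. This projection is $O(\br z^{-d-3}\br t^{-3})$. Thus $[\eta g](z)\lesssim\br na(n)\br z^{-d}$, and \eqref{W-free} applies.
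\end{proof}

\begin{proof}[Proof of Proposition \ref{iter}, assuming Proposition \ref{space}]
Let $\Pi$ and $G$ be the spacetime multipliers with symbols
$$\pi(\tau,\xi):=\eta\Big(\frac{\tau-\xi^2}{\sqrt{1+\xi^2}}\Big)\qquad\text{and}\qquad\frac{1-\pi(\tau,\xi)}{\tau-\xi^2}.$$
On the concentric double of $\mathcal C_z$ we have $|\tau-\xi^2-\mu(z)|\le8\br z$. In particular $\pi$ vanishes there if $z\notin\Res$. Both symbols are $O(\nu(z))$ on the doubled cell, and so are their derivatives with respect to $\partial_\xi$ and $\br z\partial_\tau$ of any fixed order. After localization to the doubled cell, the kernels thus have $L^1$ norm $O(\nu(z))$. It follows that $\Pi$ and $G$ preserve regular functions, and that
$$[\Pi F]+[GF]\lesssim\nu[F].$$

For regular $F$ define the regular function
$$\tilde\I F:=GF+\eta(t)g,\qquad g:=\I\Pi F-S(t)\big((GF)(0)\big).$$
On $[-1,1]$ it solves $(i\partial_t+\partial_{xx})\tilde\I F=F$ with zero data, so it equals $\I F$ there. Since $(i\partial_t+\partial_{xx})g=\Pi F$, the function $g$ has the frequency support required in Lemma \ref{cut}. By \eqref{prod} and \eqref{prop},
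$$\|\Box_ng(t)\|_E\lesssim\br t^3\sum_m(\nu[F])(n,m).$$
Lemma \ref{cut} and \eqref{W-en} now give $\|[\tilde\I F]\|_W\lesssim\|\nu[F]\|_W$. By \eqref{prod} and \eqref{W-bil} we conclude that
$$\|[\tilde\I(uv)]\|_W\lesssim\|[u]\|_W\|[v]\|_W .$$
Lemma \ref{cut} and \eqref{prop} also give $\|[\eta S(t)f]\|_W\lesssim\|f\|_{D_\eps}$.

Replace $S(t)f$ by $\eta S(t)f$ and $\I$ by $\tilde\I$ in the definition of $A_k$. This changes nothing for $|t|\le1$. The result is a sum over at most $4^k$ binary trees, so its array has $W$ norm at most $C^k\prod\|f_i\|_{D_\eps}$. The proposition follows from \eqref{prod} and \eqref{W-en}.
\end{proof}

\section{Construction of the space $W$}\label{W-sec}

The letters $K,M,N$ range over $1,2,4,\dots$. We write $a_N$ for the restriction of a sequence to $N\le\br n<2N$, and $U_N$ for the restriction of an array to $N\le\br z<2N$. The notations $a_{\le N}$, $a_{\sim N}$ and so on denote the corresponding sums. Put
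$$\sigma:=s+1,\qquad\theta:=\sigma-\big(\tfrac12-\tfrac1q\big)_+ .$$
Admissibility says that $\theta\ge0$, with $\theta>0$ if $q>2$. For a dyadic sequence $c=(c_N)$ let
$$\|c\|_{Y_*}:=\|c\|_2+\eps\|N^\theta c_N\|_q .$$

\begin{lemma}\label{seq}
We have
\begin{gather}
\big\|(\|a_N\|_2)\big\|_{Y_*}\lesssim\|a\|_Y\lesssim\big\|(N^{1/2}\|a_N\|_2)\big\|_{Y_*},\label{half}\\
\Big\|\Big(\sum_{N\gtrsim K}\frac KNc_N\Big)_K\Big\|_{Y_*}\lesssim\|c\|_{Y_*},\label{hardy1}\\
\Big\|\Big(K^{-1/2}\sum_{N\ge K}c_N\Big)_K\Big\|_{Y_*}\lesssim\|c\|_{Y_*}+\|c\|_1,\label{hardy2}\\
\|\br n^{-1}(a*b)\|_Y\lesssim\|a\|_Y\|b\|_Y .\label{conv}
\end{gather}
Moreover, a kernel supported in $\br n\sim\br{n'}$ whose row and column sums are $O(1)$ is bounded on $Y$.
\end{lemma}

\begin{proof}
The bounds \eqref{half} follow from H\"older's inequality on each dyadic block, since $|\frac12-\frac1q|\le\frac12$. The bound \eqref{hardy1} and the last assertion follow from Schur's test. For \eqref{hardy2}, note that $\sum_{N\ge K}c_N\le\|c\|_1$, and that this sum is also $\lesssim K^{-\theta}\|N^\theta c_N\|_q$ when $\theta>0$.

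The $\ell^2$ part of \eqref{conv} follows from $\|a*b\|_\infty\le\|a\|_2\|b\|_2$. For the other part, by symmetry it suffices to treat $(a_{\gtrsim K}*b)_K$. By the inequalities of H\"older and Young, its $\ell^q$ norm is
$$\lesssim K^{1/2}\|a_{\gtrsim K}\|_q\|b\|_2\quad(q\le2),\qquad\lesssim K^{1/q}\|a_{\gtrsim K}\|_2\|b\|_2\quad(q>2).$$
Both quantities are $\lesssim K^{1/2-\sigma}\|\br n^\sigma a\|_q\|b\|_2$; for $q>2$ this uses $\theta>0$. Now multiply by $K^{\sigma-1}$ and sum over $K$.
\end{proof}

The space $W$ has three kinds of building block. The first two are
$$V(a)(z):=\br na(n)1_\Res(z),\qquad Q(a,b):=\big(a(n)1_\Res\big)\star\big(b(n)1_\Res\big).$$
Suppose that $z_1,z_2\in\Res$ and that $(z_1,z_2,z)$ interacts. Then $\rho\sim\max(\br{n_1},\br{n_2})$ and
\begin{equation}\label{Qsupp}
n=n_1+n_2+O(1),\qquad\tau(z)=n_1^2+n_2^2+O(\rho).
\end{equation}
In particular $\rho^2\lesssim\br z^2+\rho$ and $\mu(z)=-2n_1n_2+O(\rho)$. Hence
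\begin{equation}\label{resonance}
\br z\sim\max(\br{n_1},\br{n_2}),\qquad\br{n_1}\br{n_2}\lesssim\br m\br z .
\end{equation}
By \eqref{gap}, each pair $(n_1,n_2)$ contributes to $Q(a,b)(z)$ for only $O(1)$ values of $z$.

The third block is a remainder $w$. We measure it by
\begin{gather*}
\beta_N(w):=N^{-1/2}\|\br mw_N\|_2,\qquad\gamma_N(w):=\|w_N\|_2+\beta_N(w),\\
\|w\|_Z:=\|\gamma(w)\|_{Y_*}+\|\beta(w)\|_1 .
\end{gather*}
We can now define
$$\|U\|_W:=\inf\Big\{\|a\|_Y+\sum_l\|a^l\|_Y\|b^l\|_Y+\|w\|_Z:\ U\le V(a)+\sum_lQ(a^l,b^l)+w\Big\},$$
where the sums are finite.

We shall often cut a remainder along translates of the parabola. For $i\in\Z$, the \emph{slice} $w_N^i$ is the sequence
$$w_N^i(n):=\sum_{m:\ \lfloor\mu(n,m)/N\rfloor=i}w_N(n,m).$$
By \eqref{gap} at most one term is non-zero, and for that term $\br i\sim\br m$. By Cauchy--Schwarz,
\begin{equation}\label{slice}
\sum_i\|w_N^i\|_2\lesssim N^{1/4}\gamma_N(w),\qquad\sum_{\br i\gtrsim N}\|w_N^i\|_2\lesssim\beta_N(w).
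\end{equation}
For the first bound we used $\|w_N\|_2$ when $|i|\le N^{1/2}$, and $\beta_N(w)$ otherwise.

Monotonicity of $W$ is clear. For \eqref{W-free}, the array $w=\br na(n)\br z^{-d}$ has $\gamma_N(w)\lesssim N^{3-d}\|a\|_\infty$, so $\|w\|_Z\lesssim\|a\|_Y$.

It suffices to check \eqref{W-en} on each block. For $V(a)$ it is trivial. For $Q(a,b)$ it follows from \eqref{conv}, because $\sum_mQ(a,b)(n,m)\lesssim\sum_{|n'-n|\le3}a*b(n')$. For a remainder, put $b(n):=\sum_mw(n,m)$. If $\br n<2K$ and $\br z\ge N\ge4K$, then $|m|\ge N/2$. So \eqref{slice} gives
$$K^{-1/2}\|b_K\|_2\lesssim\gamma_K(w)+\gamma_{2K}(w)+K^{-1/2}\sum_{N\ge K}\beta_N(w),$$
and \eqref{W-en} follows from \eqref{half} and \eqref{hardy2}.

Only \eqref{W-bil} remains, and again it suffices to treat pairs of blocks. In the next lemma $N$ plays the role of the size of the larger input.

\begin{lemma}[Output lemma]\label{output}
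Let $H_N(n,j)$ be arrays, let $h_{N,j}:=\|H_N(\cdot,j)\|_2$, and suppose that
\begin{equation}\label{FH}
F(z)\lesssim\sum_{N\gtrsim\br z}\Big(\frac{\br z}N\Big)^3H_N\big(n,\lfloor\mu(z)/N\rfloor\big).
\end{equation}
Assume that there are dyadic sequences with $\|c\|_{Y_*}+\|e\|_2\lesssim1$ such that
\begin{itemize}
\item[(H1)] $\|h_{N,j}\|_{\ell^2_j}\lesssim N^{3/2}c_Ne_N$ for all $N$;
\item[(H2)] $\|\br j^{-1}h_{N,j}\|_{\ell^2_j}\lesssim Nc_N$ for all $N$.
\end{itemize}
Assume also that one of the following holds for $|j|\lesssim1$:
\begin{itemize}
\item[(H3)] $h_{N,j}\lesssim N^{1/2}c_N$ for all $N$;
\item[(H3$'$)] $\|\sum_NN^{-1}H_N(\cdot,j)\|_Y\lesssim1$.
\end{itemize}
Then $\|\nu F\|_W\lesssim1$.
\end{lemma}

\begin{proof}
Let $w:=\nu F1_{\Z^2\setminus\Res}$. On the set $\br z\sim K\lesssim N$, the map $z\mapsto(n,j)$ with $j=\lfloor\mu(z)/N\rfloor$ has multiplicity $O(N/K)$, and $\br j\lesssim\br m$. Therefore
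\begin{align*}
\beta_K(w)&\lesssim K^{-3/2}\sum_{N\gtrsim K}(K/N)^{5/2}N^{3/2}c_Ne_N=\sum_{N\gtrsim K}\frac KNc_Ne_N,\\
\|w_K\|_2&\lesssim K^{-1}\sum_{N\gtrsim K}(K/N)^{5/2}Nc_N\lesssim\sum_{N\gtrsim K}\frac KNc_N .
\end{align*}
By \eqref{hardy1} and Cauchy--Schwarz, $\|w\|_Z\lesssim1$.

On $\Res$ we have $F\le V(a)$, where $a(n):=\br n^{-1}\max_{|m|\le20}F(n,m)$. Only $|j|\lesssim1$ occurs there. Under (H3) we have $K^{1/2}\|a_K\|_2\lesssim\sum_{N\gtrsim K}(K/N)^{5/2}c_N$, so $\|a\|_Y\lesssim1$ by \eqref{half} and \eqref{hardy1}. Under (H3$'$) the same bound follows from $a\lesssim\sum_{|j|\lesssim1}\sum_NN^{-1}H_N(\cdot,j)$.
\end{proof}

\section{Counting estimates near the parabola}

Fix a large absolute constant $C_0$. Define
$$\Lambda_N(a^1,\dots,a^k)(n,j):=\sum a^1(n_1)\cdots a^k(n_k),$$
where the sum runs over the tuples with
$$\max_i|n_i|\le C_0N,\qquad\Big|n-\sum n_i\Big|\le C_0,\qquad\Big|n^2+jN-\sum n_i^2\Big|\le C_0N .$$

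We need two elementary counts. Suppose that $|n_i|\lesssim N$, that $\sum n_i$ is prescribed up to $O(1)$, and that $\sum n_i^2$ is prescribed up to $O(N)$.
\begin{itemize}
\item[(C1)] For $k\le3$ there are $O(N^{(k-1)/2})$ such $k$-tuples.
\item[(C2)] For $k=2$, only $O(1)$ of them satisfy $|n_1-n_2|\gtrsim N$.
\end{itemize}
The case $k=1$ is trivial. For $k=2$, the number $(n_1-n_2)^2$ is confined to an interval of length $O(N)$, which gives both claims. For $k=3$ and a given value of the sum, we are counting the points of a planar lattice in an annulus of area $O(N)$ and perimeter $O(N)$.

\begin{lemma}[Multilinear estimates]\label{multi}
Let $\|a^i\|_2\le1$ for all $i$, and let $\Lambda:=\Lambda_N(a^1,\dots,a^k)$.
\begin{itemize}
\item[(i)] If $k\le3$, then $\|\Lambda\|_{\ell^2_{n,j}}\lesssim N^{(k-1)/4}$.
\item[(ii)] Let $k=3$. If $a^1$ is supported in $\br n\ge N$, and $a^2,a^3$ are supported in $\br n<2M$, then $\|\Lambda\|_{\ell^2_{n,j}}\lesssim M^{1/2}$.
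\item[(iii)] If $2\le k\le4$ and some $a^i$ is supported in $\br n\gtrsim N$, then $\sup_j\|\Lambda(\cdot,j)\|_2\lesssim N^{(k-2)/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each tuple contributes to $O(1)$ pairs $(n,j)$. So (i) follows from (C1) and Cauchy--Schwarz. In (ii) we may assume $M\le N/4$, by (i). Then $|n_1-n_2|\ge N/2$. Applying (C2) for each $n_3$, we see that $O(M)$ tuples contribute to a given $(n,j)$. This gives (ii).

For (iii), fix $j$ and pair with a sequence $b(n)$ of unit $\ell^2$ norm. We have $n-n_i=\sum_{l\ne i}n_l+O(1)$, and these $k$ linear forms are independent. So $\br{n-n_i}\gtrsim N$ for some $i$. Consider the terms for which this holds with $i=k$; the others are treated in the same way. By Cauchy--Schwarz they contribute at most
$$\Big(\sum b(n)^2a^k(n_k)^2\Big)^{1/2}\Big(\sum\prod_{i<k}a^i(n_i)^2\Big)^{1/2},$$
both sums being taken over these terms. The first sum is $O(N^{(k-2)/2})$, by (C1) for $(n_1,\dots,n_{k-1})$. In the second, $(n_1,\dots,n_{k-1})$ determines $n-n_k$ up to $O(1)$ and $n^2-n_k^2$ up to $O(N)$. This leaves $O(1)$ choices of $(n,n_k)$, so the second sum is $O(1)$.
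\end{proof}

For cubic interactions whose output is close to the parabola we need a bound with no loss, in a form that applies to every $\ell^q$.

\begin{lemma}[Cubic resonances]\label{cubic}
There is $\delta_0>0$ such that the following holds whenever $|j|\le\delta_0N$ or $N\lesssim1$. Let $\|a^i\|_2\lesssim1$ for $i=1,2,3$, and let some $a^i$ be supported in $\br n\ge N$. Then
$$\Lambda_N(a^1,a^2,a^3)(n,j)\le\sum_{i=1}^3\sum_{n'}k_i(n,n')a^i(n'),$$
where the kernels $k_i\ge0$ are supported in $\br n\sim\br{n'}\sim N$ and have row and column sums $O(1)$.
\end{lemma}

\begin{proof}
The case of bounded $N$ is trivial, so let $N$ be large. Put $P(x):=x_1x_2+x_2x_3+x_3x_1$. Every contributing tuple satisfies
\begin{equation}\label{P}
P(n_1,n_2,n_3)=-jN/2+O(N).
\end{equation}

Let $x\in\R^3\setminus\{0\}$ with $P(x)=0$, and put $x_0:=x_1+x_2+x_3$. Then $x_0^2=|x|^2\ne0$. We claim that there is $i\in\{1,2,3\}$ such that $x_i\ne0$ and the other two coordinates avoid both $x_i$ and $x_0$. If some $x_i$ equals $x_0$, the other two vanish, and this $i$ works. Otherwise no coordinate vanishes. The three coordinates are not all equal, so one of them differs from both of the others, and we choose it.

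Take $\delta_0$ small. By \eqref{P} and compactness, every contributing tuple then has an index $i$ with
$$|n|,\ |n_i|,\ |n_l-n_i|,\ |n_l-n|\gtrsim N\qquad\text{for both }l\ne i .$$
Consider the tuples with $i=1$, and let $k_1(n,n_1)$ be the sum of $a^2(n_2)a^3(n_3)$ over them.

If $n$ and $n_2$ are fixed, (C2) leaves $O(1)$ choices of $(n_1,n_3)$. If $n_1$ and $n_2$ are fixed, then $P$ is an affine function of $n_3$, whose slope $n_1+n_2=n-n_3+O(1)$ has size $\gtrsim N$. So \eqref{P} leaves $O(1)$ choices of $(n_3,n)$. Both statements remain true with $n_2$ and $n_3$ exchanged. By Cauchy--Schwarz, the row and column sums of $k_1$ are $O(\|a^2\|_2\|a^3\|_2)$. The kernels $k_2$ and $k_3$ are defined and estimated in the same way.
\end{proof}

\section{Interactions of like type}

We begin the proof of \eqref{W-bil}. In this section either both factors are of type $V$, or neither is. From now on all given sequences have $Y$ norm at most $1$, and all given remainders have $Z$ norm at most $1$.

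First let $F=V(a)\star V(b)$. Off $\Res$, \eqref{resonance} gives $\nu F\lesssim Q(a,b)$. On $\Res$, it forces $n_1$ or $n_2$ to be $O(1)$, so that
$$F(z)\lesssim\br n\sum_{|n'-n|\lesssim1}\big(a(n')+b(n')\big).$$
Hence $\|\nu F\|_W\lesssim1$.

Now let each of $U,U'$ be a block of type $Q$ or a remainder. By symmetry it suffices to treat $F=\sum_NU_N\star U'_{\le N}$, in whose $N$th term $\rho\sim N$. Put
$$c_N:=\|a_{\sim N}\|_2+\|b_{\sim N}\|_2\quad\text{if }U=Q(a,b),\qquad c_N:=\gamma_N(w)\quad\text{if }U=w .$$
Then $\|c\|_{Y_*}\lesssim1$.

Expand each $Q$ by its definition, and cut each remainder into slices. On a slice with indices $M,i$ we have $\tau(z)=n^2+iM+O(N)$. By \eqref{interact} and \eqref{Qsupp}, we obtain \eqref{FH} with $H_N$ a sum of expressions $\Lambda_N$, each translated in $j$ and restricted to $|j|\lesssim N$. A block of type $Q$ supplies two of the arguments of $\Lambda_N$. A remainder supplies one, namely a slice. If there are $k$ arguments, then $4-k$ of the two factors are remainders. We claim that
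\begin{equation}\label{rows}
\sup_jh_{N,j}\lesssim N^{1/2}c_N .
\end{equation}

Consider first the terms in which an argument coming from $U_N$ is restricted to $\br n\gtrsim N$. By \eqref{resonance}, these account for everything when $U$ is of type $Q$. By \eqref{slice}, summing over the slices of a remainder costs a factor $N^{1/4}$; for $U'$ this includes the sum over $M\le N$. Lemma \ref{multi}(iii) then gives the bound
$$N^{(4-k)/4}N^{(k-2)/4}c_N=N^{1/2}c_N .$$

In the remaining terms, $U=w$ is a remainder and its slices are restricted to $\br n\le N/2$. Then $k\le3$, and only slices with $\br i\gtrsim N$ occur. The second bound in \eqref{slice} saves one factor $N^{1/4}$. Lemma \ref{multi}(i) gives
$$N^{(3-k)/4}N^{(k-1)/4}c_N=N^{1/2}c_N .$$

This proves \eqref{rows}. It implies (H2) and (H3), and also (H1) with $e_N=N^{-1/2}$. Lemma \ref{output} completes this case.

\section{Mixed interactions}\label{mixed-sec}

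It remains to treat $Q\star V$ and $w\star V$.

\subsection*{A quadratic term and a free wave}
Replacing the three sequences by their sum, we may take $F=Q(a,a)\star V(a)$ with $\|a\|_Y\le3$. Let $N$ be the dyadic size of the largest of the three frequencies. By \eqref{resonance}, $\rho\sim N$. So \eqref{FH} holds with
$$H_N:=N\Lambda_N(a_N,a_{\le N},a_{\le N}).$$
Put $c_N:=\|a_{\sim N}\|_2$ and $e_N:=\sum_{M\le N}(M/N)^{1/2}\|a_M\|_2$. We decompose according to the dyadic size $M$ of the larger of the last two frequencies. Lemma \ref{multi}(ii) then gives (H1).

For $|j|\le\delta_0N$, Lemma \ref{cubic} and Schur's test give $h_{N,j}\lesssim Nc_N$. Together with (H1) for $|j|>\delta_0N$, this gives (H2). Finally, Lemma \ref{cubic} and the last assertion of Lemma \ref{seq} give (H3$'$). So Lemma \ref{output} applies.

\subsection*{A remainder and a free wave}
We split
$$w\star V(a)=\sum_Nw_N\star V(a_{\le2N})+\sum_Nw_{\le N/4}\star V(a_N),$$
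and abbreviate $\beta_N(w),\gamma_N(w)$ to $\beta_N,\gamma_N$. In the $N$th term of either sum we have $\rho\sim N$. Let $z_1$ be the variable of $w$, and $n_2$ that of $a$. With $j=\lfloor\mu(z)/N\rfloor$, the conditions \eqref{interact} imply
\begin{equation}\label{mix}
n=n_1+n_2+O(1),\qquad\mu(z_1)=jN+2n_1n_2+O(N).
\end{equation}

For the first sum, \eqref{FH} holds with
$$H_N(n,j):=\sum_{z_1,n_2:\ \eqref{mix}}w_N(z_1)\br{n_2}a_{\le2N}(n_2).$$
Put $c_N:=\gamma_N$ and $e_N:=N^{-1}\|\br na_{\le2N}\|_2$, so that $\|e\|_2\lesssim1$. We slice $w_N$ and use \eqref{slice} and Lemma \ref{multi}(i) with $k=2$. This gives $\|H_N\|_2\lesssim N^{1/4}\cdot N^{1/4}\gamma_N\cdot Ne_N$, which is (H1).

Now fix $j$. Given $(n,n_2)$, there are $O(1)$ points $z_1$ with $\br{z_1}\sim N$ which obey \eqref{mix}, by \eqref{gap}. Given $z_1$, there are $O(N/\br{n_1})$ possible pairs $(n,n_2)$. By duality and Cauchy--Schwarz,
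\begin{equation}\label{row2}
h_{N,j}\lesssim\big\|(N/\br n)^{1/2}w_N\big\|_2\,\|\br na_{\le2N}\|_2 .
\end{equation}
The first factor is $O(\gamma_N)$, because $|m|\ge N/2$ on the part of the support of $w_N$ where $\br n\le N/2$. The second factor is $O(N)$. This proves (H2).

If $|j|\lesssim1$, then \eqref{mix} gives $|m_1|\lesssim\br{n_1}$, and hence $\br{n_1}\sim N$. It also gives $\br{n_1}\br{n_2}\lesssim N\br{m_1}$. Thus $\br{n_2}\lesssim\br{m_1}$, and we may move the weight from $a$ to $w_N$ before repeating the proof of \eqref{row2}. The result is
$$h_{N,j}\lesssim\|\br mw_N\|_2\|a\|_2\le N^{1/2}\beta_N,$$
which is (H3). Lemma \ref{output} disposes of the first sum.

For the second sum, \eqref{FH} holds with
$$H_N(n,j):=N\sum_{M\le N/4}\ \sum_{z_1,n_2:\ \eqref{mix}}w_M(z_1)a_N(n_2).$$
Put $c_N:=\|a_N\|_2$ and $e_N:=\sum_{M\le N}(M/N)^{1/4}\gamma_M$. As before, (H1) follows from \eqref{slice} and Lemma \ref{multi}(i).

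Fix $j$ and a slice $w_M^i$. By \eqref{mix}, the product $n_1n_2$ is confined to an interval of length $O(N)$. Also $|n_2|\sim N$ and $|n_1-n_2|\ge N/2$. So fixing $n_2$ leaves $O(1)$ choices of $(n_1,n)$. By (C2), fixing $n$ leaves $O(1)$ choices of $(n_1,n_2)$. The contribution of this slice to $N^{-1}H_N(\cdot,j)$ is therefore obtained by applying to $a_N$ a kernel which is supported in $\br n\sim\br{n_2}\sim N$ and has row and column sums $O(\|w_M^i\|_\infty)$.

Furthermore, \eqref{mix} gives $|n_1|\lesssim\br j+|m_1|$. So the slice contributes only if $M\lesssim\br j$ or $\br i\gtrsim M$. By \eqref{slice}, the sum of all these kernels has row and column sums
$$\lesssim\sum_{M\lesssim\br j}M^{1/4}\gamma_M+\sum_M\beta_M\lesssim\br j^{1/4}.$$
Schur's test gives $h_{N,j}\lesssim N\br j^{1/4}c_N$, and hence (H2). For $|j|\lesssim1$, the last assertion of Lemma \ref{seq} gives (H3$'$). So Lemma \ref{output} applies to the second sum as well.

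All pairs of blocks have now been treated, and \eqref{W-bil} is proved. This establishes Proposition \ref{space}, and with it Proposition \ref{iter} and the theorems.

\end{document}
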